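\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1}. }{\hfill$\Box$\par\medskip}

\title{\bf Harmonics of $\ell_p$-Balls and Chromatic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Iwasaki proved that the mean value property for any skeleton of the $n$-cube characterizes the harmonic polynomials of the hyperoctahedral group. We prove the same for every curvature measure of the $\ell_p$-ball when $2<p\le\infty$ or $p=1$, the cube being the case $p=\infty$. For $1<p<2$ the statement holds with finitely many exceptions in each dimension. Exceptions occur in every dimension $n\ge3$, and together they are dense in $(1,2)$. The main step expresses the relevant invariants as positive combinations of chromatic symmetric functions of graphs.
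\end{abstract}

\section{Introduction}\label{sec:intro}

Let $K$ be a convex body in $\R^n$, $n\ge2$. Its curvature measures $\Phi_0,\dots,\Phi_{n-1}$ are defined by the local Steiner formula. That is, the points $z\notin K$ within distance $\rho$ of $K$ whose nearest point in $K$ lies in a Borel set $U$ fill the volume $\sum_{k<n}b_{n-k}\,\rho^{n-k}\Phi_k(U)$, where $b_j$ is the volume of the Euclidean unit $j$-ball \cite[\S4.2]{Schneider}. Let $\Phi_n$ be Lebesgue measure on $K$, and let $\mu_k$ be $\Phi_k$ normalized to have mass one. We call a continuous function $f:\R^n\to\R$ {\it $K(k)$-harmonic} if
\begin{equation}\label{eqn:mvp}
f(x)=\int f(x+ry)\,d\mu_k(y)\qquad(x\in\R^n,\ r>0).
\end{equation}
For the Euclidean ball these are the classical harmonic functions. For a regular polytope all $k$-faces have the same external angle, so $\mu_k$ is the uniform measure on the $k$-skeleton and we recover the polyhedral harmonics of Iwasaki \cite{Iwasaki1}.

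We study the balls $K_p=\{x:\|x\|_p\le1\}$, $1\le p\le\infty$, which join the cross polytope to the cube. Write $\cH_{n,p}^{(k)}$ for the space of $K_p(k)$-harmonic functions. Every $K_p$ is invariant under the group $W_n$ of signed permutations. Let $\cH_{W_n}$ be the space of smooth functions killed by $\varphi(\partial)$ for all $W_n$-invariant polynomials $\varphi$ with $\varphi(0)=0$. By Steinberg \cite{Steinberg} it has dimension $2^n n!$ and is spanned by the derivatives of
\[
\varPi(x)=x_1\cdots x_n\prod_{i<j}(x_i^2-x_j^2).
\]

The question is when $\cH_{n,p}^{(k)}=\cH_{W_n}$. For the cube, Flatto \cite{Flatto} and Haeuslein \cite{Haeuslein} proved this for $k=0$, and Iwasaki \cite{Iwasaki2} proved it for all $k$. The case $p=1$ is also stated in \cite{Iwasaki2}, with the remark that no detailed proof had been written. For other exponents the closest result known to us is due to Kijowski \cite{Kijowski}. He treated $n=k=2$, found an $8$-dimensional space for every $p\ne2$, and noted that $8$ is the order of the isometry group. Our first result extends Iwasaki's theorem from $p=\infty$ to all $p>2$.

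\begin{theorem}\label{thm:harmonic}
Let $2<p\le\infty$ or $p=1$. Then $\cH_{n,p}^{(k)}=\cH_{W_n}$ for all $n\ge2$ and $k=0,\dots,n$. Thus $\cH_{n,p}^{(k)}$ has dimension $2^n n!$ and is generated by $\varPi$ as an $\R[\partial]$-module.
\end{theorem}

The planar case suggests that this should hold for every $p\neq2$. Our second result shows that it does not, and that no interval of exponents can be added to Theorem~\ref{thm:harmonic}. Put
\[
E_n^{(k)}:=\{p\in(1,2):\cH_{n,p}^{(k)}\ne\cH_{W_n}\}.
\]

\begin{theorem}\label{thm:exceptional}
\begin{enumerate}
\item[$(1)$] Each set $E_n^{(k)}$ is finite. It is empty for $n=2$, and it is nonempty for every $n\ge3$ and every $k=0,\dots,n$.
\item[$(2)$] For each fixed $d\ge0$, the union of the sets $E_n^{(n-d)}$ over $n\ge\max\{d,2\}$ is dense in $(1,2)$.
\item[$(3)$] For $p\in E_n^{(n)}$ we have $2^n n!<\dim\cH_{n,p}^{(n)}<\infty$.
\end{enumerate}
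\end{theorem}

As in \cite{Iwasaki2}, the problem reduces to the nonvanishing of certain coefficients. The invariant ring of $W_n$ is freely generated by the power sums $P_1,\dots,P_n$, where $P_j(\xi):=\xi_1^{2j}+\dots+\xi_n^{2j}$. The polynomials $\tau_j(\xi):=\int(\xi\cdot x)^j\,d\mu_k(x)$ are invariant and vanish for odd $j$. Hence for $1\le m\le n$ there is a unique number $c_{n,m}^{(k)}(p)$ with
\begin{equation}\label{eqn:c}
\tau_{2m}=c_{n,m}^{(k)}(p)\,P_m+(\mbox{a polynomial in }P_1,\dots,P_{m-1}).
\end{equation}
We shall see that $\cH_{n,p}^{(k)}=\cH_{W_n}$ exactly when these $n$ numbers are nonzero. Our third result gives their signs.

\begin{theorem}\label{thm:sign}
Let $1\le m\le n$ and $0\le k\le n$. Then
\[
(-1)^{m-1}c_{n,m}^{(k)}(p)>0\quad(2<p\le\infty),\qquad c_{n,m}^{(k)}(1)>0.
\]
\end{theorem}

Theorem~\ref{thm:sign} implies Theorem~\ref{thm:harmonic}, and it also enters the proof of Theorem~\ref{thm:exceptional}. For the cube, Iwasaki obtained the signs from a recursion involving Bernoulli numbers. We show instead that, for $p>2$, the polynomial $\tau_{2m}$ is a nonnegative combination of Stanley's chromatic symmetric functions \cite{Stanley}. The sign is then that of the linear coefficient of a chromatic polynomial. The same mechanism makes the Mayer coefficients of a repulsive gas alternate in sign; see \cite{ScottSokal}.

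Section~\ref{sec:moment} proves the criterion just mentioned and gives a formula for the moments of $\mu_k$. Section~\ref{sec:graph} contains the combinatorial argument (Proposition~\ref{prop:graph}). Its hypotheses are verified in Section~\ref{sec:bernstein}, where Theorems~\ref{thm:sign} and~\ref{thm:harmonic} are proved. Section~\ref{sec:exceptional} proves Theorem~\ref{thm:exceptional} and ends with a summary.

\section{Moment Representation}\label{sec:moment}

We use the theorem of Friedman and Littman \cite{FL}. For a compactly supported probability measure not carried by a hyperplane, a continuous function has the mean value property for all small $r$ if and only if it is real analytic and satisfies
\begin{equation}\label{eqn:pde}
\tau_j(\partial)f=0\qquad(j=1,2,\dots).
\end{equation}
For such a function on $\R^n$ both sides of (\ref{eqn:mvp}) are analytic in $r$, so (\ref{eqn:mvp}) holds for all $r>0$. Thus $\cH_{n,p}^{(k)}$ is the solution space of (\ref{eqn:pde}).

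For a homogeneous polynomial $g(\xi)$ of degree $2m\le2n$, let $\lambda_m(g)$ be the coefficient of $P_m$ in the $W_n$-average of $g$. Put $J_m(x):=\lambda_m((\xi\cdot x)^{2m})$. These are the canonical invariants of Flatto and Wiener \cite{FW}, and
\begin{equation}\label{eqn:cJ}
c_{n,m}^{(k)}(p)=\int J_m\,d\mu_k .
\end{equation}
The following criterion is in the spirit of \cite{FW,Iwasaki2}.

\begin{lemma}\label{lem:criterion}
We always have $\cH_{n,p}^{(k)}\supset\cH_{W_n}$. Equality holds if and only if $c_{n,m}^{(k)}(p)\ne0$ for $m=1,\dots,n$. If $c_{n,m}^{(k)}(p)=0$, then $J_m\in\cH_{n,p}^{(k)}\setminus\cH_{W_n}$.
\end{lemma}
\begin{pf}
The inclusion holds because the $\tau_j$ are invariant. If none of the coefficients vanishes, then (\ref{eqn:c}) expresses $P_1,\dots,P_n$ recursively as polynomials in $\tau_2,\dots,\tau_{2n}$ without constant term. This gives equality.

For $g$ homogeneous of degree $2m$ we have $g(\partial)J_m=(2m)!\,\lambda_m(g)$. If $1\le j<m$, then $\lambda_m$ vanishes on all multiples of $\tau_{2j}$, so $\tau_{2j}(\partial)J_m=0$. The same equation is trivial for $j>m$. Finally $\tau_{2m}(\partial)J_m=(2m)!\,c_{n,m}^{(k)}(p)$, whereas $P_m(\partial)J_m=(2m)!$. This proves the last assertion.
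\end{pf}

From now on $d:=n-k$. A sum over $(i_1,\dots,i_d)$ always runs over ordered tuples of distinct elements of $[n]:=\{1,\dots,n\}$. For $1<p<\infty$ put $Y(x):=\sum_i|x_i|^{2p-2}$, $w_0:=1$, and
\[
w_d(x):=Y(x)^{-d/2}\sum_{(i_1,\dots,i_d)}|x_{i_1}|^{2p-2}\,|x_{i_2}|^{p-2}\cdots|x_{i_d}|^{p-2}\qquad(d\ge1).
\]
The function $w_d$ is homogeneous of degree $\deg w_d=p-d$ for $d\ge1$. The next lemma is a form of the moment formula of Kabluchko, Marynych and Prochno \cite{KMP}. We include its short proof.

\begin{lemma}\label{lem:moment}
Let $1<p<\infty$. There are constants $C,C'>0$, depending on $n,k,m,p$, such that every homogeneous polynomial $h$ of degree $2m$ satisfies
\begin{equation}\label{eqn:moment}
\int h\,d\mu_k=C\int_{\R^n}h\,w_d\,e^{-\|x\|_p^p}\,dx
=C'\int_{S^{n-1}}h\,w_d\,\|x\|_p^{-(n+2m+\deg w_d)}\,d\sigma ,
\end{equation}
where $\sigma$ denotes surface measure.
\end{lemma}
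\begin{pf}
The second equality, and the first for $d=0$, follow from polar coordinates. Let $d\ge1$. A point outside $K_p$ whose nearest point has a zero coordinate has itself a zero coordinate. Hence $\Phi_k$ is carried by the part of $\partial K_p$ where no coordinate vanishes. That part is smooth, so $\Phi_k$ has there a density proportional to the elementary symmetric function $e_{d-1}$ of the principal curvatures.

The unit normal $N$ has $N_i^2=|x_i|^{2p-2}/Y$. The shape operator is the compression to $N^\perp$ of $(p-1)Y^{-1/2}D$, where $D=\mathrm{diag}(|x_i|^{p-2})$. The compression of $I+tD$ has determinant $N^{\mathsf T}\mathrm{adj}(I+tD)N$. Taking the coefficient of $t^{d-1}$, we see that the density is proportional to $Y^{-1/2}w_d$. Since $x\cdot N=Y^{-1/2}$ on $\partial K_p$, polar coordinates based on $\partial K_p$ give the first equality.
\end{pf}

\section{Graph Representation}\label{sec:graph}

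Fix $1\le m\le n$. A {\it colouring} is a map $\kappa:[m]\to[n]$. Let $\nu_i=\nu_i(\kappa)$ be the number of elements of colour $i$. To a function $a(\kappa)$ that is invariant under permutations of the colours we attach the invariant polynomial
\[
X_a(\xi):=\sum_\kappa a(\kappa)\,\xi_{\kappa(1)}^2\cdots\xi_{\kappa(m)}^2 .
\]
Since $(2j)!=2^j j!\,(2j-1)!!$, where $(-1)!!=1$, the multinomial theorem gives
\begin{equation}\label{eqn:a}
\tau_{2m}=(2m-1)!!\,X_a\qquad\mbox{for}\qquad
a(\kappa)=\int\prod_{i=1}^n\frac{x_i^{2\nu_i}}{(2\nu_i-1)!!}\,d\mu_k(x).
\end{equation}

For a simple graph $G$ on $[m]$, let $\chi_G(\kappa)$ be $1$ if adjacent vertices always have different colours, and $0$ otherwise. Then $X_{\chi_G}$ is the chromatic symmetric function of $G$ in the variables $\xi_i^2$. Inclusion--exclusion over sets $F$ of edges gives
\[
\lambda_m(X_{\chi_G})=\sum_{F\ \mathrm{connected\ and\ spanning}}(-1)^{|F|},
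\]
which is the linear coefficient of the chromatic polynomial of $G$. By Whitney's broken circuit theorem (see \cite[\S2]{Stanley}), this number is zero if $G$ is disconnected, and is nonzero of sign $(-1)^{m-1}$ if $G$ is connected.

Let $\cC$ be the cone of nonnegative combinations of the functions $\chi_G$. Let $\cC^+$ consist of those combinations in which some connected graph has a positive coefficient. Thus
\begin{equation}\label{eqn:sign}
\lambda_m(X_a)\ \mbox{is nonzero and has sign}\ (-1)^{m-1}\qquad(a\in\cC^+).
\end{equation}
Since $\chi_G\chi_{G'}=\chi_{G\cup G'}$, the cone $\cC$ is closed under products. Moreover the product of an element of $\cC^+$ with a nonzero element of $\cC$ lies in $\cC^+$.

A {\it moment sequence} is a sequence $r(j)=\int_{[0,1]}q^j\,d\rho(q)$, $j\ge0$, where $\rho$ is a finite positive measure and $0^0=1$. A {\it Bernstein sequence} is a sequence $R$ such that $R(0)>0$ and $\Delta R(j):=R(j+1)-R(j)$ is a moment sequence. For $t\in[m]$ and $U\subset[m]\setminus\{t\}$ put
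\[
N_{t,U}(\kappa):=\#\{t'\in U:\kappa(t')=\kappa(t)\},\qquad N_t:=N_{t,\{1,\dots,t-1\}} .
\]

\begin{lemma}\label{lem:star}
If $r$ is a moment sequence, then $r(N_{t,U})\in\cC$. If $r$ is not constant and $U=[m]\setminus\{t\}$, then $r(N_{t,U})\in\cC^+$.
\end{lemma}
\begin{pf}
We have
\[
r(N_{t,U})=\int\prod_{t'\in U}\bigl(q+(1-q)\,\mathbf 1[\kappa(t')\ne\kappa(t)]\bigr)\,d\rho(q).
\]
Expanding the product gives the first assertion. In the second case the spanning star with centre $t$ has coefficient $\int(1-q)^{m-1}d\rho$. This is positive because $\rho$ is not concentrated at $1$.
\end{pf}

\begin{lemma}\label{lem:product}
Let $A$ be a positive sequence such that $r(j)=A(j+1)/A(j)$ is a nonconstant moment sequence. Then $\prod_iA(\nu_i)\in\cC^+$. If $U\subset[m]$ and $\nu_i^U$ counts the elements of $U$ of colour $i$, then $\prod_iA(\nu_i^U)\in\cC$.
\end{lemma}
\begin{pf}
Adding the elements of $U$ in increasing order, we get
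\[
\prod_{i=1}^nA(\nu_i^U)=A(0)^n\prod_{t\in U}r(N_{t,\,U\cap\{1,\dots,t-1\}}).
\]
By Lemma~\ref{lem:star} each factor is a nonzero element of $\cC$. For $U=[m]$ the factor with $t=m$ lies in $\cC^+$.
\end{pf}

\begin{lemma}\label{lem:elementary}
Let $R$ be a Bernstein sequence. For $0\le e\le n$, the function $\sum_{(i_1,\dots,i_e)}\prod_{l=1}^eR(\nu_{i_l})$ lies in $\cC$. For $e\le n-1$ and fixed $t\in[m]$, the same is true of the sum restricted to tuples that avoid $\kappa(t)$.
\end{lemma}
\begin{pf}
Telescoping gives
\begin{equation}\label{eqn:telescope}
R(\nu_i)=R(0)+\sum_{t=1}^m\mathbf 1[\kappa(t)=i]\,\Delta R(N_t).
\end{equation}
Substitute this for each factor and expand. A term is specified by a set $L\subset[e]$ and elements $t_l\in[m]$ for $l\in L$. After summation over the tuples it equals
\[
\frac{(n-|L|)!}{(n-e)!}\,R(0)^{e-|L|}\;\mathbf 1[\mbox{the }\kappa(t_l),\ l\in L,\mbox{ are distinct}]\prod_{l\in L}\Delta R(N_{t_l}).
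\]
The indicator is either zero or of the form $\chi_G$. Hence the term lies in $\cC$ by Lemma~\ref{lem:star}. For the restricted sum, $n$ is replaced by $n-1$ in the constant, and the indicator also requires $\kappa(t_l)\ne\kappa(t)$. The conclusion is the same.
\end{pf}

\begin{proposition}\label{prop:graph}
Let $A$ be as in Lemma~$\ref{lem:product}$ and let $R$ be a Bernstein sequence. Then
\begin{equation}\label{eqn:first}
\prod_{i=1}^nA(\nu_i)\sum_{(i_1,\dots,i_d)}\prod_{l=1}^dR(\nu_{i_l})\in\cC^+\qquad(0\le d\le n).
\end{equation}
Suppose also that $g(j):=A(j+1)R(j+1)/A(j)$ is a moment sequence. Then for every Bernstein sequence $S$,
\begin{equation}\label{eqn:second}
\prod_{i=1}^nA(\nu_i)\sum_{(i_1,\dots,i_d)}S(\nu_{i_1})\prod_{l=1}^dR(\nu_{i_l})\in\cC^+\qquad(1\le d\le n).
\end{equation}
\end{proposition}
\begin{pf}
Lemmas~\ref{lem:product} and~\ref{lem:elementary} give (\ref{eqn:first}). For (\ref{eqn:second}), expand $S(\nu_{i_1})$ as in (\ref{eqn:telescope}). The constant term contributes $S(0)$ times (\ref{eqn:first}), which lies in $\cC^+$. The term indexed by $t$ forces $i_1=\kappa(t)$ and contributes
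\[
\Delta S(N_t)\cdot\Bigl(R(\nu_{\kappa(t)})\prod_{i=1}^nA(\nu_i)\Bigr)\cdot
\sum_{(i_2,\dots,i_d)\not\ni\kappa(t)}\ \prod_{l=2}^dR(\nu_{i_l}).
\]
The first and third factors lie in $\cC$ by Lemmas~\ref{lem:star} and~\ref{lem:elementary}. Put $U=[m]\setminus\{t\}$. Since $\nu_{\kappa(t)}=N_{t,U}+1$, the middle factor equals $g(N_{t,U})\prod_iA(\nu_i^U)$. This lies in $\cC$ by Lemmas~\ref{lem:star} and~\ref{lem:product}.
\end{pf}

\section{Bernstein Functions and Alternating Signs}\label{sec:bernstein}

A {\it Bernstein function} is a function $B\ge0$ on $(0,\infty)$ with completely monotone derivative. We need two standard facts \cite[Chapter 3]{SSV}. First, these functions form a convex cone closed under pointwise limits and convergent positive mixtures. Second, $B(s)/s$ is completely monotone. By Bernstein's theorem it follows that, for $B>0$ and $s_0>0$, the sequence $B(s_0+2j)$ is a Bernstein sequence and $B(s_0+2j)/(s_0+2j)$ is a moment sequence.

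For $2<p<\infty$ and $\theta\ge0$ put
\[
M(s):=\int_0^\infty x^{s-1}\exp(-x^p-\theta x^{2p-2})\,dx,\qquad B_\gamma(s):=\frac{M(s+\gamma)}{M(s)} .
\]
The proof of the next lemma rests on the first passage formula of Hadjiev \cite{Hadjiev} and Novikov \cite{Novikov} for Ornstein--Uhlenbeck processes without upward jumps. We recall their martingale argument.

\begin{lemma}\label{lem:bernstein}
For $0<\gamma\le p$, the function $B_\gamma$ is a Bernstein function.
\end{lemma}
\begin{pf}
By taking limits we may assume $\theta>0$ and $\gamma<p$. Put $b:=2-2/p\in(1,2)$ and
\[
H(s,z):=\int_0^\infty v^{s-1}\exp(zv-\theta v^b)\,dv\qquad(s>0,\ z\in\R).
\]
Then $M(s)=H(s/p,-1)/p$. Since $1<b<2$, there is a stable L\'evy process $Z$ without upward jumps such that $\E e^{vZ_t}=\exp(t\theta bv^b)$ for $v\ge0$. Fix $z<-1$ and put $V_t:=e^{-t}(z+\int_0^te^{t'}dZ_{t'})$. By independence of increments, $\exp(ve^tV_t-\theta v^be^{bt})$ is a positive martingale for each $v>0$. Integrating against $v^{s-1}dv$ shows that $e^{-st}H(s,V_t)$ is a martingale.

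Let $T_z$ be the first time at which $V_t\ge-1$. As $V$ has no upward jumps, $V_t\le-1$ up to time $T_z$, and $V_{T_z}=-1$ if $T_z<\infty$. Since $H$ increases in its second variable, the stopped martingale is bounded. Optional stopping gives
\[
H(s,z)/H(s,-1)=\E[e^{-sT_z};\,T_z<\infty].
\]
Hence $1-H(s,z)/H(s,-1)$ is a Bernstein function of $s$.

For $\beta=\gamma/p\in(0,1)$ we have $v^\beta=\frac{\beta}{\Gamma(1-\beta)}\int_0^\infty(1-e^{-vy})y^{-1-\beta}dy$. Therefore
\[
\frac{H(s+\beta,-1)}{H(s,-1)}=\frac{\beta}{\Gamma(1-\beta)}\int_0^\infty\Bigl(1-\frac{H(s,-1-y)}{H(s,-1)}\Bigr)\frac{dy}{y^{1+\beta}} .
\]
This is a Bernstein function of $s$, and it equals $B_\gamma(ps)$.
\end{pf}

\begin{pf}[Proofs of Theorems $\ref{thm:sign}$ and $\ref{thm:harmonic}$]
By Lemma~\ref{lem:criterion} it suffices to prove Theorem~\ref{thm:sign}.

First let $2<p<\infty$. For fixed $\theta\ge0$ define
\[
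A(j):=\frac{M(2j+1)}{(2j-1)!!},\qquad R(j):=B_{p-2}(2j+1),\qquad S(j):=B_p(2j+p-1).
\]
By Lemma~\ref{lem:bernstein}, $R$ and $S$ are Bernstein sequences, and
\[
\frac{A(j+1)}{A(j)}=\frac{B_2(2j+1)}{2j+1},\qquad
\frac{A(j+1)R(j+1)}{A(j)}=\frac{B_p(2j+1)}{2j+1}
\]
are moment sequences. Integration by parts gives $sM(s)\ge pM(s+p)$. By H\"older's inequality, $B_2(s)\le B_p(s)^{2/p}\le(s/p)^{2/p}$. Thus $A(j+1)/A(j)$ tends to $0$ and is not constant. All hypotheses of Proposition~\ref{prop:graph} are satisfied.

If $d=0$, take $\theta=0$. By (\ref{eqn:moment}), the function $a$ in (\ref{eqn:a}) is a positive multiple of $\prod_iA(\nu_i)$, so it lies in $\cC^+$. If $d\ge1$, insert
\[
Y^{-d/2}=\frac1{\Gamma(d/2)}\int_0^\infty\theta^{d/2-1}e^{-\theta Y}d\theta
\]
into (\ref{eqn:moment}). For fixed $\theta$, each term of the integral over $\R^n$ factors into one-dimensional integrals. The weights $1$, $|x_i|^{p-2}$ and $|x_i|^{2p-2}$ produce the factors $2A(\nu_i)$, $2A(\nu_i)R(\nu_i)$ and $2A(\nu_i)R(\nu_i)S(\nu_i)$ respectively. By Tonelli's theorem, $a$ is a positive multiple of $\int_0^\infty\theta^{d/2-1}a_\theta\,d\theta$, where $a_\theta$ is the function (\ref{eqn:second}). In both cases (\ref{eqn:sign}) and the linearity of $\lambda_m$ give the asserted sign.

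Next let $p=\infty$. On a $k$-face of the cube, $d$ coordinates equal $\pm1$ and the others are independent and uniform on $[-1,1]$. Hence $a$ is a positive multiple of (\ref{eqn:first}) with $A(j)=1/(2j+1)!!$ and $R(j)=2j+1$. Here $A(j+1)/A(j)=1/(2j+3)$ is a nonconstant moment sequence and $\Delta R=2$, so $a\in\cC^+$. This is a new proof of the theorem of \cite{Iwasaki2}.

Finally let $p=1$. For $k<n$, the $k$-faces are the simplices spanned by $k+1$ signed coordinate vectors in distinct directions. By Dirichlet's integral, $\tau_{2m}$ is a positive multiple of $\sum_{|U|=k+1}h_m(\xi_i^2:i\in U)$, where $h_m$ is the complete symmetric polynomial. This sum is the part of degree $2m$ in the coefficient of $t^{k+1}$ in
\[
\prod_{i=1}^n\Bigl(1+\frac t{1-\xi_i^2}\Bigr)=(1+t)^n\exp\sum_{j\ge1}\bigl(1-(1+t)^{-j}\bigr)\frac{P_j}j .
\]
Its coefficient of $P_m$ is therefore $\frac1m\bigl\{\binom n{k+1}-\binom{n-m}{k+1}\bigr\}>0$. For $k=n$, the polynomial $\tau_{2m}$ is a positive multiple of the one for $k=n-1$.
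\end{pf}

Since (\ref{eqn:cJ}) is linear in the measure, the conclusion of Theorem~\ref{thm:harmonic} also holds for every convex combination of dilates of the measures $\mu_k$, with varying $k$ and varying $p\in(2,\infty]$.

\section{Generating Functions and Exceptional Exponents}\label{sec:exceptional}

Curvature measures depend weakly continuously on the body \cite[\S4.2]{Schneider}. Hence $c_{n,m}^{(k)}(p)$ is continuous in $p\in[1,\infty]$. For $1<p<\infty$ it has the same sign as the spherical integral in (\ref{eqn:moment}) with $h=J_m$, which we denote by $I_m(p)$.

\begin{lemma}\label{lem:derivative}
The function $I_m$ is real analytic on $(1,\infty)$. For $2\le m\le n$ we have $I_m(2)=0$ and $(-1)^{m-1}I_m'(2)>0$.
\end{lemma}
\begin{pf}
Let $p$ range over a small complex neighbourhood of $p_0>1$. The real parts of $Y$ and $\sum_i|x_i|^p$ are bounded below on the sphere, because $t^{2p-2}$ and $t^p$ depend continuously on $p$, uniformly for $t\in[0,1]$. The integrand is then holomorphic in $p$ and is dominated by a constant times $\prod_i|x_i|^{-\eta}$ for some $\eta<1$. This proves analyticity.

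At $p=2$ the weight is constant on the sphere and $\tau_{2m}$ is a multiple of $P_1^m$. So $\int J_m\,d\sigma=0$ and $I_m(2)=0$. Put $L_e(x):=\sum_ix_i^e\log|x_i|$ for $e=0,2$. On the sphere, the logarithmic derivatives in $p$ at $p=2$ of $Y^{1/2}$, of $\|x\|_p$, and of the sum in $w_d$ are respectively
\[
L_2,\qquad \tfrac12L_2,\qquad 2L_2+\tfrac{d-1}{n-1}(L_0-L_2).
\]
So the whole weight has logarithmic derivative $\alpha L_0-\beta L_2$. For $d\ge1$ we have $\alpha=\frac{d-1}{n-1}$ and $\beta=\alpha+\frac12(n+2m+d-2)$. For $d=0$ we have $\alpha=0$ and $\beta=\frac12(n+2m)$. In all cases $\alpha\ge0$ and $\beta>0$.

Let $g$ be a standard Gaussian vector. Since $L_e(rx)-r^eL_e(x)$ is constant for $x\in S^{n-1}$, the integral $\int J_mL_e\,d\sigma$ has the sign of $\E[J_m(g)L_e(g)]$. As in (\ref{eqn:a}), this expectation equals $(2m-1)!!\,\lambda_m(X_a)$, where
\[
a(\kappa)=\sum_i\omega_e(\nu_i),\qquad\omega_e(j):=\frac{\E[g_1^{2j+e}\log|g_1|]}{(2j-1)!!}.
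\]
Now $X_a=\sum_i\sum_j\binom mj\omega_e(j)\,\xi_i^{2j}(P_1-\xi_i^2)^{m-j}$, so $\lambda_m(X_a)=\Delta^m\omega_e(0)$. Gaussian integration by parts gives $\Delta\omega_0(j)=1/(2j+1)$. Since $\omega_2(j)=(2j+1)\,\omega_0(j+1)$, it follows that $\Delta^2\omega_2(j)=2/(2j+3)$. Thus $\int J_mL_0\,d\sigma$ has sign $(-1)^{m-1}$ and $\int J_mL_2\,d\sigma$ has sign $(-1)^m$. The assertion follows.
\end{pf}

\begin{lemma}\label{lem:plane}
For $1<p<2$ and $k=0,1,2$ we have $c_{2,2}^{(k)}(p)>0$.
\end{lemma}
\begin{pf}
In polar coordinates $J_2=\frac12r^4\cos4\varphi$. By symmetry it suffices to integrate over $0<\varphi<\pi/4$. Write the boundary as $r=r(\varphi)$ and let $\psi$ be the angle of its outer normal. Then $\tan\psi=(\tan\varphi)^{p-1}$, so $\varphi<\psi<\pi/4$. With $\delta:=\psi-\varphi$ we have $r'=-r\tan\delta<0$.

For $k=2$ we need $\int r^6\cos4\varphi\,d\varphi>0$, which holds because $r$ decreases. For $k=0$ the measure is $d\psi$, and likewise
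\[
\int r^4\cos4\varphi\,d\psi\ge\int r^4\cos4\psi\,d\psi>0 .
\]
For $k=1$ the measure is $r\sec\delta\,d\varphi$. Write $\sec\delta=1+\tan\delta\tan(\delta/2)$ and integrate the first term by parts. This gives
\[
\int r^5\cos4\varphi\,\sec\delta\,d\varphi=\int r^5\tan\delta\,\Bigl(\frac54\sin4\varphi+\cos4\varphi\,\tan\frac\delta2\Bigr)d\varphi .
\]
The integrand is clearly positive for $\varphi\le\pi/8$. For $\varphi>\pi/8$ we have $4\delta<\pi-4\varphi<\pi/2$, so $\sin4\varphi>\sin4\delta>\tan(\delta/2)$, and it is again positive.
\end{pf}

To prove density we introduce the generating function
\[
F_p(u):=\sum_{j\ge0}\frac{\Gamma((2j+1)/p)}{\Gamma(1/p)\,(2j)!}\,u^j,\qquad
\log F_p(u)=\sum_{m\ge1}\ell_m(p)\,u^m .
\]
By Stirling's formula, $F_p(u)$ is holomorphic on $\Omega\times\mathbb C$, where $\Omega:=\{\mathrm{Re}\,p>1\}$, and it has finite order in $u$. For real $p>1$, the function $F_p(z^2)$ is a positive multiple of $\int_\R e^{zx-|x|^p}dx$. By (\ref{eqn:moment}), when $k=n$ the polynomial $\tau_{2m}$ is a positive multiple of the part of degree $2m$ in
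\begin{equation}\label{eqn:generating}
\prod_{i=1}^nF_p(\xi_i^2)=\exp\sum_{m\ge1}\ell_m(p)P_m(\xi).
\end{equation}
In particular $c_{n,m}^{(n)}(p)$ has the same sign as $\ell_m(p)$.

\begin{lemma}\label{lem:zeros}
For $1<p<2$ the function $F_p$ has zeros, and none of them is real.
\end{lemma}
\begin{pf}
Clearly $F_p(u)>0$ for $u\ge0$. Up to a positive factor, $F_p(-t^2)$ is the Fourier transform of $e^{-|x|^p}$. It is positive, because $\exp(-s^{p/2})$ is completely monotone and so $e^{-|x|^p}$ is a mixture of Gaussians.

If $F_p$ had no zeros, Hadamard's theorem would give $F_p=e^Q$ with $Q$ a real polynomial. As $F_p(-t^2)\to0$, this transform would decay at least like a Gaussian. Then $e^{-|x|^p}$ would be smooth at $0$, which is false.
\end{pf}

\begin{lemma}\label{lem:ray}
Let $0<\varphi<\pi$. There are only countably many $p\in(1,2)$ for which $F_p$ has a zero of argument $\varphi$.
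\end{lemma}
\begin{pf}
Put $\delta:=\min\{\varphi,\pi-\varphi\}$ and choose an even integer $p_0\ge4$ with $\pi/p_0<\delta$. We first show that, for real $p$ near $p_0$, all zeros of $F_p$ lie in the sector $|\arg(-u)|<\delta$.

Let $|\arg z|\le(\pi-\delta)/2$ and $q=p/(p-1)$. For $p$ in a small compact interval around $p_0$ we have $q|\arg z|\le\pi/2-\eta$ with a fixed $\eta>0$. We may therefore rotate the contour to get
\[
\int_0^\infty e^{zx-x^p}dx=z^{1/(p-1)}\int_0^\infty\exp\bigl(z^q(t-t^p)\bigr)\,dt .
\]
The function $t-t^p$ has a unique maximum, which is positive and nondegenerate. By Laplace's method the modulus of the right side tends to infinity as $|z|\to\infty$, uniformly in $\arg z$ and $p$. The integral $\int_0^\infty e^{-zx-x^p}dx$ stays bounded. So the zeros of $F_p$ outside the sector lie in a fixed disc. P\'olya \cite{Polya} proved that $\int_0^\infty e^{-x^{p_0}}\cos(tx)\,dx$ has only real zeros when $p_0\ge4$ is an even integer. Thus $F_{p_0}$ has only negative zeros, and our claim follows by continuity and compactness. In particular, for real $p$ near $p_0$, no two zeros of $F_p$ have ratio $e^{2i\varphi}$.

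Now consider the analytic set
\[
\mathcal Z:=\{(p,r)\in\Omega\times\mathbb C:F_p(re^{i\varphi})=F_p(re^{-i\varphi})=0\}.
\]
If the lemma fails, then $\mathcal Z$ is uncountable, since $F_p$ has real coefficients for real $p$. The union $\mathcal Z_1$ of its one-dimensional components is then nonempty. Since $F_p(0)=1$, the closed set $\mathcal Z_1$ misses $r=0$ and has discrete fibres over $\Omega$. Put
\[
h(p):=-\log\min\{|r|:(p,r)\in\mathcal Z_1\},
\]
with $h(p)=-\infty$ if the fibre is empty. This function is upper semicontinuous. Near a point with nonempty fibre, the part of $\mathcal Z_1$ in a suitable disc $|r|<\rho$ is the zero set of a monic polynomial in $r$ with holomorphic coefficients. There $h$ is the largest of the values $-\log|r|$ over its roots, so it is subharmonic. Hence $h$ is subharmonic on $\Omega$ and not identically $-\infty$. But $h=-\infty$ on a real interval around $p_0$. This is impossible, because an interval is not a polar set.
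\end{pf}

\begin{proposition}\label{prop:change}
Every open interval in $(1,2)$ contains points $p,p'$ such that $\ell_m(p)\ell_m(p')<0$ for some $m$.
\end{proposition}
\begin{pf}
Let $\rho(p)$ be the least modulus of a zero of $F_p$. Let $\Theta(p)$ be the finite multiset of arguments of the zeros of that modulus. By Lemma~\ref{lem:zeros} it is nonempty, symmetric under $\varphi\mapsto-\varphi$, and avoids $0$ and $\pi$. Subtracting the corresponding poles from $F_p'/F_p$ gives
\[
-m\,\rho(p)^m\,\ell_m(p)=s_p(m)+o(1),\qquad s_p(m):=\sum_{\varphi\in\Theta(p)}e^{im\varphi}\in\R .
\]

Suppose the assertion fails on an interval, and take $p,p'$ in it. The bounded sequence $T(m):=s_p(m)s_{p'}(m)$ then has $\liminf T(m)\ge0$. If $\Theta(p)$ and $\Theta(p')$ were disjoint, the Ces\`aro mean of $T$ would be $0$. The means of $|T|$ and of $T^2$ would then be $0$ as well. But $T^2$ is a sum of exponentials with positive coefficients, one of which is constant, so its mean is positive. Hence $\Theta(p)$ meets $\Theta(p')$.

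Fix $p'$. For every $p$ in the interval, $F_p$ has a zero whose argument lies in the finite set $\Theta(p')\cap(0,\pi)$. This contradicts Lemma~\ref{lem:ray}.
\end{pf}

\begin{pf}[Proof of Theorem $\ref{thm:exceptional}$]
By Lemma~\ref{lem:criterion}, $E_n^{(k)}$ is the set of zeros in $(1,2)$ of the functions $c_{n,m}^{(k)}$, $2\le m\le n$. The coefficient with $m=1$ is always positive.

(1) By Theorem~\ref{thm:sign} and continuity, $c_{n,m}^{(k)}(p)>0$ for $p$ near $1$. The analytic function $I_m$ is thus not identically zero, and it has finitely many zeros in $(1,2)$. Lemma~\ref{lem:plane} settles $n=2$. For $n\ge3$, Lemma~\ref{lem:derivative} gives $c_{n,3}^{(k)}(p)<0$ for $p$ slightly below $2$. Hence $c_{n,3}^{(k)}$ has a zero in $(1,2)$.

(2) Fix $d$, $m$ and $p\in(1,2)$ with $\ell_m(p)\ne0$. We claim that $c_{n,m}^{(n-d)}(p)$ has the sign of $\ell_m(p)$ for all large $n$. Given this, Proposition~\ref{prop:change} and the intermediate value theorem produce a point of some $E_n^{(n-d)}$ in every interval.

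The claim is already known for $d=0$, so let $d\ge1$. Take independent random variables $x_1,x_2,\dots$ with density proportional to $e^{-|x|^p}$. Write
\[
n^{-d/2}w_d(x_1,\dots,x_n)=(Y/n)^{-d/2}\cdot n^{-d}Q_n,
\]
where $Q_n$ is the sum in the definition of $w_d$. Both factors converge almost surely to positive constants, by the strong law for sums and for $U$-statistics. By Minkowski's inequality, the second factor is bounded in $L^r$ for any $r>1$ with $r(2-p)<1$. The first factor is at most $\prod_{i\le n}|x_i|^{-(p-1)d/n}$, by the inequality of the means. By Jensen's inequality and $\E|x_1|^{-1/2}<\infty$, it is therefore bounded in any given $L^s$, $s<\infty$, for large $n$. So $n^{-d/2}w_d$ converges to a positive constant in $L^{r'}$ for some $r'>1$.

By (\ref{eqn:moment}), the moments of $\mu_{n-d}$ of degree $2m$ in $x_1,\dots,x_m$ thus converge, after a common positive rescaling, to those of the product measure. Now $c_{n,m}^{(n-d)}(p)$ is a linear combination of these moments. Its coefficients do not depend on $n\ge m$, because the expansions of monomial symmetric functions in power sums do not. The same combination for the product measure is a positive multiple of $\ell_m(p)$. This proves the claim.

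(3) The lower bound follows from Lemma~\ref{lem:criterion}. If $\xi\in\mathbb C^n\setminus\{0\}$ were a common zero of all $\tau_{2m}$, then $\prod_iF_p(t\xi_i^2)$ would equal $1$ for all $t\in\mathbb C$. This is impossible, since $F_p$ has a zero. By the Nullstellensatz, the $\tau_{2m}$ generate an ideal containing all monomials of large degree. So the solutions of (\ref{eqn:pde}) are polynomials of bounded degree.
\end{pf}

For solid balls the exceptional spaces are explicit as well. By (\ref{eqn:generating}), for $1<p<\infty$ the space $\cH_{n,p}^{(n)}$ is the solution space of the equations $P_m(\partial)f=0$, where $m$ runs over all positive integers with $\ell_m(p)\ne0$. For example, $\ell_3(p)=0$ is equivalent to
\[
\Gamma(7/p)\,\Gamma(1/p)^2-15\,\Gamma(5/p)\,\Gamma(3/p)\,\Gamma(1/p)+30\,\Gamma(3/p)^3=0 .
\]
The proof of (1) shows that this equation has a root in $(1,2)$. At such a root the sextic $J_3$ has the mean value property for the $\ell_p$-ball in every dimension $n\ge3$.

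Theorems~\ref{thm:harmonic} and~\ref{thm:exceptional} can be summarized as follows.

\begin{corollary}
There is a countable dense subset $E$ of $(1,2)$ with the following property. For $p\in[1,\infty]$, the equality $\cH_{n,p}^{(k)}=\cH_{W_n}$ holds for all $n\ge2$ and all $k=0,\dots,n$ if and only if $p\notin E\cup\{2\}$.
\end{corollary}

One point is left open. For $k<n$ and the finitely many exponents $p\in E_n^{(k)}$, we have shown that $\cH_{n,p}^{(k)}$ is strictly larger than $\cH_{W_n}$, but we have not shown that it is finite-dimensional.

\end{document}
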